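\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\R{\mathbb R}
\newcommand\one{\mathbf 1}
\newcommand\be{\mathbf e}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\eps{\varepsilon}
\newcommand\gf{\varphi}
\newcommand\ind[1]{\mathbb I\{#1\}}
\newcommand\sd{\mathbin\triangle}
\newcommand\step[1]{\par\smallskip\noindent\emph{Step #1.} }

\title[Pareto optima in random knapsack problems]
{Exact asymptotics for Pareto optima in random knapsack problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05; 60D05, 68Q87, 90C29}

\begin{document}

\begin{abstract}
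We count the Pareto optima of a 0--1 problem with $n$ variables and $d$ random
linear objectives. Their number is asymptotic, in $L^1$, to an explicit
constant times $(n^2/\log n)^{d-1}$, and the margins by which they escape
domination follow an exponential law. For the knapsack problem with uniform
weights and profits, where Beier and V\"ocking (2006) conjectured the order
$n^2$, the number is asymptotic to $\pi^2n^2/(9\log n)$.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

A \emph{knapsack instance} consists of $n$ items, where item $j$ has a weight
$w_j$ and a profit $p_j$. A set of items is \emph{Pareto optimal} if every
other set is either heavier or less profitable. (Ties will have probability
0.) We write $P_n$ for the number of Pareto optimal sets when all $w_j$ and
$p_j$ are independent and uniform on $[0,1]$. The algorithm of Nemhauser and
Ullmann \cite{NU} solves the knapsack problem by listing these sets for the
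first $1,2,\dots,n$ items, so its cost is of order $P_1+\dots+P_n$.

More generally, fix $d\ge2$, put $k:=d-1$, and let $X_1,X_2,\dots$ be
independent random vectors in $\R^d$ with a common density $f$. For
$S\subseteq[n]$, let $X(S):=\sum_{j\in S}X_j$. The relations $\ge$ and $>$
between vectors are understood to hold in every coordinate. The set $S$ is
Pareto optimal if no $S'\ne S$ has $X(S')\ge X(S)$, and $Q_n$ denotes the
number of such sets. The knapsack problem is the case $X_j=(-w_j,p_j)$.

Polynomial bounds for the mean were first found by Beier and V\"ocking
\cite{BV04} for the knapsack problem, and by R\"oglin and Teng \cite{RT} for
general $d$. The best published bounds that we know of are the following.

\begin{theorem}[\cite{BRV,MO,BGRR}]\label{Told}
We have $\E P_n=O(n^2)$. If $X_j$ is uniform on $[-1,1]^d$, then
$cn^{k}\le \E Q_n\le Cn^{2k}$ for some $c,C>0$.
\end{theorem}

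The upper bounds are due to Beier, R\"oglin and V\"ocking \cite{BRV} for $d=2$
and to Moitra and O'Donnell \cite{MO} in general; see also \cite{BR}. They hold
in the much wider setting of smoothed analysis. The lower bound is due to Goyal
and Rademacher, see \cite{BGRR}, who left open the gap between the two
exponents. For suitably chosen deterministic weights, the bound $O(n^2)$ is
attained \cite{BV04}. On the basis of experiments, Beier and V\"ocking
\cite{BV06} conjectured that $n^2$ is the true order also for uniform weights
and profits.

Our aim is to find the exact asymptotics, both of the means and of the random
variables themselves. The conjecture turns out to fail by a logarithmic factor.

\begin{theorem}\label{Tknap}
As $n\to\infty$,
\begin{equation}
 \frac{\log n}{n^2}\,P_n\to\frac{\pi^2}{9}\qquad\text{in }L^1 .
\end{equation}
\end{theorem}

By summation, the lists made by the Nemhauser--Ullmann algorithm have total
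length asymptotic to $\pi^2n^3/(27\log n)$, in the same sense.

For general $d$ we assume the following.
\begin{itemize}
\item[(A)] There is a compact convex set $K$, with $0$ in its interior, such
that $f$ vanishes outside $K$ and its restriction to $K$ is continuous and
positive.
\end{itemize}
Let $\one:=(1,\dots,1)$. Let $\Delta$ be the $k$-dimensional volume of the
parallelepiped spanned by $X_1,\dots,X_k$, and let $\Theta$ be its unit normal,
oriented so that $\Theta\cdot\one>0$. For a unit vector $\theta$, put
\begin{equation}
 \rho(\theta):=\int_{\theta^\perp}f,\qquad
 \lambda(\theta):=\frac{\pi^2}{3k}\,\rho(\theta),
\end{equation}
and for $v\ge0$ define
\begin{equation}\label{alpha}
 \alpha(v):=\frac1{k!}\E\Bigl[\Delta\,\lambda(\Theta)^k\,
 \Theta_1\cdots\Theta_d\,e^{-\lambda(\Theta)\,\Theta\cdot v};\ \Theta>0\Bigr].
\end{equation}

\begin{theorem}\label{Tmain}
Assume \textup{(A)}. As $n\to\infty$,
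\begin{equation}
 \Bigl(\frac{\log n}{n^2}\Bigr)^{k}Q_n\to\alpha(0)\in(0,\infty)
 \qquad\text{in }L^1 .
\end{equation}
\end{theorem}

This comes from a description of the Pareto set on the scale $\log n/n$. For
$v\ge0$, say that $S$ is \emph{$v$-optimal} if no $S'\neq S$ has
$X(S')\ge X(S)-v$. Let $Q_n(v)$ be the number of such sets, so that
$Q_n=Q_n(0)$. Let $\Gamma$ be the boundary of the orthant $[0,\infty)^d$. Given
a unit vector $a\in\Gamma$, the \emph{margin} of $S$ in direction $a$ is
\begin{equation}
 \tau(S):=\inf\{s\in\R: X(S')\ge X(S)-sa\text{ for some }S'\ne S\}.
\end{equation}
Thus, for $s\ge0$, $S$ is $sa$-optimal exactly when $\tau(S)>s$. A finite
margin is a.s.\ attained by a single set $S'$, which we denote by $S^*$ and
call the \emph{rival} of $S$. For $d=2$, the rivals of a Pareto optimum are its
neighbours on the Pareto curve.

\begin{theorem}\label{Tlocal}
Assume \textup{(A)}.

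\textup{(i)} For every fixed $v\in\Gamma$,
\begin{equation}
 \Bigl(\frac{\log n}{n^2}\Bigr)^{k}Q_n\Bigl(\frac{\log n}{n}\,v\Bigr)
 \to\alpha(v)\qquad\text{in }L^1 .
\end{equation}

\textup{(ii)} Fix a unit vector $a\in\Gamma$ and $\zeta>0$. Apart from
exceptions whose expected number is $o(\E Q_n)$, every Pareto optimal set $S$
has a rival, and
\begin{equation}
 \Bigl|\frac{|S\sd S^*|}{\log n}-\frac{6k}{\pi^2}\Bigr|\le\zeta .
\end{equation}
\end{theorem}

The two parts are connected as follows. Suppose that we count each Pareto
optimum $S$ once for every item of $S^*\setminus S$. Then we may integrate over
that item while keeping all others fixed. By (ii), the multiplicity is almost
constant, so this gives a linear differential equation for the distribution of
the margins, up to small errors. Its solution is the exponential in
\eqref{alpha}. The number of optima is then found by observing that their faces
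tile a surface of known area. A cut-off that removes very small margins allows
us to discard rare local configurations throughout.

Conditioning on all but one of the items in which two solutions differ is an
idea from the upper bound in \cite{BRV}, and the zonotope used below appears in
\cite{BGRR}. The study of near-optimal solutions through their losses relative
to the linear relaxation goes back to Lueker \cite{L82} and Dyer and Frieze
\cite{DF}. Heuristically, Theorem~\ref{Tlocal}(i) says that the subset sums
near the Pareto surface resemble a Poisson process, as in the random energy
picture of number partitioning \cite{BFM}. We neither prove nor use a Poisson
approximation.

From now on $L:=\log n$, $n$ is large, and (A) holds unless we say otherwise.
The positive constants $c,C$ depend only on $f$ and may change from line to
line. Constants in $O(\cdot)$, and exponents $\gamma>0$, may also depend on
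other fixed parameters. A quantity is \emph{negligible} if it is
$O(n^{2k-\gamma})$ for some $\gamma>0$. Note that it stays negligible when
multiplied by a power of $L$.

Sections \ref{Sgeo} and \ref{Ssums} contain the geometric preparations. The
mean is found in Section~\ref{Smean}, and the proofs of the theorems are
completed in Section~\ref{Svar}, except for one lemma that is proved in
Section~\ref{Srival}.

\section{Faces and facets}\label{Sgeo}

Let
\[
 \cD=\cD_n:=\{z\in\R^d: z\le X(S)\text{ for some }S\subseteq[n]\}
\]
be the dominated region, and let $\Pi$ be the orthogonal projection onto
$\one^\perp$. Each line in the direction $\one$ has a last point in $\cD$. The
\emph{face} of $S$ is
\[
 \Phi_S:=\{X(S)-v: v\in\Gamma,\ S\text{ is $v$-optimal}\}.
\]

\begin{lemma}\label{Ltile}
Each point of $\Phi_S$ is the last point of $\cD$ on its line. A.s., the sets
$\Pi\Phi_S$ are disjoint and cover $\one^\perp$ up to a null set.
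\end{lemma}

\begin{proof}
A point $z=X(S)-v\in\Phi_S$ is dominated by $S$ alone. Since $v$ has a zero
coordinate, $S$ does not dominate $z+t\one$ for any $t>0$. This proves the
first claim and the disjointness. Conversely, a last point lies in
$X(S)-\Gamma$ for each $S$ that dominates it, and so it lies in $\Phi_S$ if
there is only one such $S$. Finally, $(X(S)-\Gamma)\cap(X(S')-\Gamma)$ has
$k$-dimensional measure 0 for $S\ne S'$, because a.s.\ $X(S)$ and $X(S')$
differ in every coordinate.
\end{proof}

Note that $\Pi$ multiplies $k$-dimensional measure on $\Gamma$ by $d^{-1/2}$.
Put $\be:=(1,\dots,1,0)$. The face of a $\delta\be$-optimal set contains a
$k$-cube of side $\delta$ with a corner at $X(S)$. Hence, for any ball
$B\subset\one^\perp$ of radius $r$,
\begin{equation}\label{pack}
 \#\{S: S\text{ is $\delta\be$-optimal},\ \Pi X(S)\in B\}\le C(1+r/\delta)^k .
\end{equation}
This applies in particular to $\delta\one$-optimal sets. The next lemma shows
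that little is lost by considering only such sets. It includes a short proof of
the upper bounds in Theorem~\ref{Told}.

\begin{lemma}\label{Lcut}
Assume only that $f$ is bounded and has bounded support. Then
$\E Q_n\le Cn^{2k}$, and for all $v\ge0$ and $\delta>0$,
\begin{equation}\label{cut}
 \E\bigl(Q_n(v)-Q_n(v+\delta\one)\bigr)\le C\delta n^{2k+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be $v$-optimal, and suppose that $X(S')\ge X(S)-v-\delta\one$ for some
$S'\ne S$. By symmetry we may assume that $n\in S\sd S'$, at the cost of a
factor $n$. Then $T:=S\setminus\{n\}$ is Pareto optimal for the first $n-1$
items, and for one choice of sign,
\[
 X(T)-v\pm X_n\notin\cD_{n-1},\qquad X(T)-v\pm X_n-\delta\one\in\cD_{n-1}.
\]
Given $X_1,\dots,X_{n-1}$, $T$ and the sign, this confines $X_n$ to a segment
of length $\delta\sqrt d$ on each line parallel to $\one$. So the left-hand
side of \eqref{cut} is at most $C_1n\delta\E Q_{n-1}$ for some constant $C_1$.

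Taking $v=0$ and $\delta=1/(2C_1n)$, and using \eqref{pack} with $r=Cn$, we get
$\E Q_n\le\frac12\E Q_{n-1}+Cn^{2k}$. Both claims follow.
\end{proof}

All subset sums lie in the zonotope $Z:=\sum_{j\le n}[0,X_j]$. For a $k$-subset
$I\subset[n]$, let $\theta_I$ be the unit normal to $\{X_j:j\in I\}$ with
$\theta_I\cdot\one>0$. It has the same distribution as $\Theta$. Define
\[
 G_I:=\{j:\theta_I\cdot X_j>0\},\qquad V_I:=X(G_I),\qquad
 F_I:=V_I+\sum_{j\in I}[0,X_j].
\]
The sets $F_I$ are a.s.\ exactly the facets of $Z$ whose outer normal has a
positive scalar product with $\one$. Their projections $\Pi F_I$ have bounded
diameters and disjoint interiors. For each $S$, the ray $X(S)+t\one$, $t\ge0$,
leaves $Z$ through some $F_I$. We choose one such $I$ and say that $S$
\emph{belongs to} $I$. The \emph{loss} of a point $z$ is
$\ell_I(z):=\theta_I\cdot(V_I-z)$; it is non-negative on $Z$.

We may ignore facets that have a rare property, however that property depends
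on the items.

\begin{lemma}\label{Lbad}
Let $\gamma>0$, and suppose that each $I$ is declared \emph{bad} on some event
of probability $O(n^{-\gamma})$, uniformly in $I$. Then the expected number of
Pareto optima that belong to a bad $I$ is $O(n^{2k-\gamma/d})$.
\end{lemma}

\begin{proof}
By \eqref{pack} and \eqref{cut}, this expectation is
$O(n^{k-\gamma}\delta^{-k}+\delta n^{2k+1})$ for $\delta\le1$. Take
$\delta=n^{-1-\gamma/d}$.
\end{proof}

We shall use two further elementary facts. First, for every unit vector $u$,
\begin{equation}\label{anti}
 \PP(|\Theta\cdot u|\le t)\le Ct^{1/k},\qquad t>0.
\end{equation}
Indeed, $\Delta\le C$, and $\Delta|\Theta\cdot u|=|\det(u,X_1,\dots,X_k)|$ is
the product over $i\le k$ of the distances from $X_i$ to the span of
$u,X_1,\dots,X_{i-1}$. Each distance is at most $s$ with probability at most
$Cs$. Secondly, uniformly in $\theta$,
\begin{equation}\label{cont}
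 \int_{\theta^\perp}\sup_{|x'-x|\le t}|f(x')-f(x)|\,dx\to0
 \qquad\text{as }t\to0 .
\end{equation}
This holds because $f$ is uniformly continuous on $K$, while the points within
$t$ of $\partial K$ lie in $(1+Ct)K\setminus(1-Ct)K$, which meets
$\theta^\perp$ in a set of measure $O(t)$.

\section{Subset sums near a facet}\label{Ssums}

Let $B(r)$ be the ball of radius $r$ about $0$ in a $k$-dimensional Euclidean
space. Fix $b\ge1$. A random vector in this space is \emph{regular} if it has a
density that is at most $b$, vanishes outside $B(b)$, and is at least $1/b$ on
$B(1/b)$.

The first step in the next proof adapts an argument of Lueker \cite{L98}; see
\cite{Bec,BDHT} for other multidimensional results of this type. It will be
important that we can start from an arbitrary set $A$.

\begin{lemma}\label{Lcover}
There are $C_0,c>0$, depending only on $b$ and $k$, with the following
property. Let $R\ge C_0$, let $M\ge C_0R$ be an integer, and let $\Sigma$ be
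the set of subset sums of $3M$ independent regular vectors
$\xi_1,\dots,\xi_{3M}$. If $A\subseteq B(R)$ has measure $|A|\ge e^{-R}$ and
$W\subset B(R)$ is finite, then
\[
 \PP(W\not\subseteq A+\Sigma)\le e^{-cM}+\#W\,e^{-cM^2}.
\]
\end{lemma}

\begin{proof}
Let $r:=1/b$. We use the vectors in three groups of $M$, and take $C_0$ large.

\step1
Choose a ball $J$ of radius $r/2$, centred in $B(R)$, with
$|A\cap J|\ge cR^{-k}e^{-R}$. Put
\[
 A_0:=A\cap J,\qquad A_j:=A_{j-1}\cup\bigl((A_{j-1}+\xi_j)\cap J\bigr),
 \qquad u_j:=|A_j|/|J| .
\]
Since $J-J\subseteq B(r)$, the conditional mean of $u_j-u_{j-1}$ given the past
is at least $b^{-1}|J|\,u_{j-1}(1-u_{j-1})$. Moreover $u_j\le 2u_{j-1}$, and
thus
\[
 u_{j-1}^{-1}-u_j^{-1}\ge (u_j-u_{j-1})/(2u_{j-1}^2).
\]
Consequently $\E(u_j^{-1}-1)\le(1-c)\E(u_{j-1}^{-1}-1)$, and
$\E(1-u_M)\le C(1-c)^MR^ke^R$. By Markov's inequality,
$|J\setminus A_M|\le e^{-cM}$ except with probability $e^{-cM}$.

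\step2
Cover the sphere of radius $r/4$ about $0$ by a fixed finite family of balls of
radius $r/16$ centred on it. Except with probability $e^{-cM}$, each of these
balls contains at least $cM$ vectors of the second group. On that event, every
$z\in B(2R+b)$ is within $r/4$ of a subset sum of this group. Indeed, as long
as the current sum is at distance more than $r/4$ from $z$, some unused vector
reduces the distance by at least $r/8$, and only $O(R)$ such steps are needed.

Hence $B(R+b)$ is covered by $CR^k$ translates of $J$ by such subset sums. The
union $A'$ of the corresponding translates of $A_M$ satisfies
$|B(R+b)\setminus A'|\le e^{-cM}$.

\step3
For $z\in W$ and $\xi_j$ in the third group, the conditional probability that
$z-\xi_j\notin A'$ is at most $be^{-cM}$. The probability that this happens for
all $M$ values of $j$ is at most $e^{-cM^2}$. Sum over $z\in W$.
\end{proof}

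To apply the lemma, fix $I$ and condition on $(X_j)_{j\in I}$, so that
$\theta=\theta_I$ is fixed. Put $r_j:=\theta\cdot X_j$. Let $\xi_j$ be the
orthogonal projection onto $\theta^\perp$ of $-X_j$ if $j\in G_I$, and of $X_j$
otherwise. With $\xi(D):=\sum_{j\in D}\xi_j$, we have
\begin{equation}\label{flip}
 X(G_I\sd D)=V_I+\xi(D)-\theta\sum_{j\in D}|r_j|,\qquad D\subseteq[n].
\end{equation}
The pairs $(r_j,\xi_j)$, $j\notin I$, are independent. By (A) and \eqref{cont}
they have the following properties, uniformly in $\theta$.
\begin{itemize}
\item[(R1)] The density of $r_j$ is bounded, and tends to $\rho(\theta)\ge c$
at $0$.
\item[(R2)] Given $r_j$, or given $|r_j|$, the vector $\xi_j$ is regular for a
fixed $b$, provided $|r_j|\le c$.
\item[(R3)] $\E(\xi_j\mid |r_j|=r)\to0$ as $r\to0$, since the contributions of
the two signs cancel in the limit.
\end{itemize}

We use three scales,
\begin{equation}
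 h:=4L^5/n,\qquad g:=L^6/n,\qquad s_0:=L^7/n,
\end{equation}
and define $m(\theta):=\E[X_1;\,\theta\cdot X_1>0]$.

\begin{lemma}\label{LE}
There is an event $\cE_n$ of probability $1-O(e^{-cL^2})$ on which the
following hold for every $I$.

\textup{(i)} Each point of the disc $\{z:\ell_I(z)=0,\ |z-V_I|\le L\}$ is
within $h$ of some $X(S)$.

\textup{(ii)} At most $L^9$ items have $|\theta_I\cdot X_j|\le L^8/n$.

\textup{(iii)} $|V_I/n-m(\theta_I)|\le n^{-1/3}$.
\end{lemma}

\begin{proof}
It suffices to consider one $I$. Parts (ii) and (iii) follow from the
inequalities of Chernoff and Hoeffding.

For (i), let $M:=\lfloor L^2\rfloor$. By (R1), except with probability
$e^{-cL^3}$ there are $3M$ indices $j\notin I$ with $|r_j|\le L^3/n$. Condition
on all $|r_j|$ and apply Lemma~\ref{Lcover} to these indices, with $R=dL$,
$A=B(1/n)$, and $W$ a $1/n$-net of $B(L)$ of polynomial size. By \eqref{flip},
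every point of the disc is then within $2/n+3ML^3/n\le h$ of a subset sum.
\end{proof}

Lemma~\ref{Lbad}, with $\gamma$ large, shows that
\begin{equation}\label{offE}
 \E[Q_n;\,\cE_n^c]=O(n^{-1}).
\end{equation}
On $\cE_n$, the dominated region looks like a half-space near each Pareto
optimum.

\begin{lemma}\label{Lflat}
Suppose that $\cE_n$ holds. Let $S$ be Pareto optimal and belong to $I$, and
write $\theta=\theta_I$.

\textup{(i)} $X(S)$ is within $Ch$ of $F_I$, and $\theta\ge-Ch\one$.

\textup{(ii)} Let $|x|\le\sqrt L$. If $\theta\cdot x\le-g$, then
$X(S)+x\in\cD$. If $\theta\cdot x\ge g$, then $X(S)+x\notin\cD$.

\textup{(iii)} If $X(S')\ge X(S)-v$ with $|v|\le s_0$, then
$|S\sd S'|\le L^9$.
\end{lemma}

\begin{proof}
We have $z-h\one\in\cD$ for each $z$ in one of the discs of
Lemma~\ref{LE}(i). The same holds for each $z\in Z$, since $z$ lies below a
point of some $F_{I'}$. On the other hand, $X(S)+h\one\notin\cD$. Therefore
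\begin{equation}\label{above}
 \text{no point of $Z$, or of any of the discs, is}\ \ge X(S)+2h\one .
\end{equation}
In particular, $X(S)=z_0-t\one$ with $z_0\in F_I$ and $0\le t\le2h$. Moreover,
by separating $X(S)+2h\one$ from the convex set $Z-[0,\infty)^d\supseteq\cD$,
we find a unit vector $\theta'\ge0$ with
\begin{equation}\label{sep}
 \theta'\cdot z\le\theta'\cdot X(S)+Ch,\qquad z\in\cD .
\end{equation}
If $\theta_i\le-2\sqrt d\,h$ for some $i$, then we can reach the disc of $I$
from $z_0+2h\one$ by increasing the $i$th coordinate by at most 1. This
contradicts \eqref{above}. Thus (i) holds, and consequently
$\theta\cdot\one\ge1/2$.

Now let $|x|\le\sqrt L$ and $\theta\cdot x\le-\sqrt d\,h$. The point
$X(S)+x+t'\one$ has loss 0 for some $t'\in[h,C\sqrt L]$, and then it lies in
the disc. Hence $X(S)+x\in\cD$, which gives the first half of (ii).

Combine this conclusion with \eqref{sep}, first for $x=w-\sqrt d\,h\theta$ with
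$w$ any unit vector in $\theta^\perp$, and then for $x=-\theta$. We get
$\theta'\cdot w\le Ch$ and $\theta'\cdot\theta\ge-Ch$, so
$|\theta'-\theta|\le Ch$. If $X(S)+x\in\cD$ and $|x|\le\sqrt L$, then
\eqref{sep} now yields $\theta\cdot x\le Ch\sqrt L<g$. This completes (ii).

In (iii), both $S$ and $S'$ maximize $\theta'\cdot X(\cdot)$ up to an error
$2s_0$, by \eqref{sep}. So each $j\in S\sd S'$ has
$|\theta'\cdot X_j|\le2s_0$, and thus $|\theta\cdot X_j|\le L^8/n$. Apply
Lemma~\ref{LE}(ii).
\end{proof}

\begin{lemma}\label{Ladd}
Let $v\ge0$ and $|v|\le s_0$. Every $v$-optimal subset of $[n]$ equals $T$ or
$T\cup\{n\}$ for some $T$ that is $v$-optimal for the first $n-1$ items.
Suppose that $\cE_{n-1}$ holds, and that such a $T$ belongs, in the smaller
instance, to an $I$ with $|\theta_I\cdot X_n|\ge2s_0$. Then exactly one of $T$
and $T\cup\{n\}$ is $v$-optimal for all $n$ items.
\end{lemma}

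\begin{proof}
The first claim is clear. Given such a $T$, the set $T$ remains $v$-optimal if
and only if $X(T)-v-X_n\notin\cD_{n-1}$, and $T\cup\{n\}$ is $v$-optimal if and
only if $X(T)-v+X_n\notin\cD_{n-1}$. Now use Lemma~\ref{Lflat}(ii) for $n-1$
items.
\end{proof}

\section{The mean}\label{Smean}

Define
\begin{equation}\label{mubeta}
 \mu:=\frac{3k}{\pi^2}L,\qquad
 \beta(\theta):=\frac{n\rho(\theta)}{\mu}=\frac nL\lambda(\theta).
\end{equation}
The factor $\pi^2$ in our theorems has its source in the following lemma. Its
proof is a counting argument, independent of the rest of this section, and is
given in Section~\ref{Srival}.

\begin{lemma}\label{Lrival}
Fix $\zeta\in(0,1)$. Given a unit vector $a\in\Gamma$, call $S$
\emph{atypical} if $0<\tau(S)\le s_0$ and one of $|S^*\setminus S|$ and
$|S\setminus S^*|$ differs from $\mu$ by more than $\zeta\mu$. Then
\[
 \E\sum_{S\ \mathrm{atypical}}|S\sd S^*|
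\]
is negligible, uniformly in $a$.
\end{lemma}

We treat one small part of the Pareto surface at a time. For a fixed Lipschitz
function $\gf:\R^d\to[0,1]$, let
\[
 q(v):=\E\sum_{S\ v\text{-optimal}}\gf(X(S)/n),
\]
and let $U_\gf$ be the set of unit vectors $\theta$ with
$m(\theta)\in\operatorname{supp}\gf$. This set is compact, since $m$ is
continuous. On $\cE_n$, a Pareto optimum $S$ that belongs to $I$ satisfies
\begin{equation}\label{loc}
 |X(S)/n-m(\theta_I)|=O(n^{-1/3}),
\end{equation}
by Lemmas \ref{LE}(iii) and \ref{Lflat}(i). So if $\gf(X(S)/n)>0$, then
$\theta_I$ is within $o(1)$ of $U_\gf$, by compactness. The same is true for
the first $n-1$ items on $\cE_{n-1}$.

\begin{lemma}\label{Lode}
The following inequalities hold up to negligible errors, uniformly for
$v\in\Gamma$ with $|v|\le s_0$.

\textup{(i)} $q(v)\ge e^{-Cn|v|/L}q(0)$, where $C$ does not depend on $\gf$.

\textup{(ii)} Let $0<\zeta<1/10$. Suppose that $\theta^0>0$ is a unit vector
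such that
\[
 (1-\zeta)\rho(\theta^0)\theta^0\le\rho(\theta)\theta
 \le(1+\zeta)\rho(\theta^0)\theta^0,\qquad\theta\in U_\gf .
\]
Then, with $\beta^0:=\beta(\theta^0)$,
\begin{equation}\label{ode}
 e^{-(1+4\zeta)\beta^0\theta^0\cdot v}\,q(0)\le q(v)
 \le e^{-(1-4\zeta)\beta^0\theta^0\cdot v}\,q(0).
\end{equation}
\end{lemma}

\begin{proof}
Write $v=sa$ with $a\in\Gamma$ a unit vector. Define a measure $\nu$ on
$(0,s_0]$ by
\[
 \nu(J):=\E\sum_S\gf(X(S)/n)\ind{\tau(S)\in J}.
\]
Thus $q(sa)=q(0)-\nu((0,s])$.

\step1
Condition on the first $n-1$ items, and let $\tau^-(T)$ be the margin of
$T\subseteq[n-1]$ in that instance. Put
\[
 \sigma_T(x):=\inf\{t\in\R: X(T)-x-ta\in\cD_{n-1}\}.
\]
Since $\sigma_T(x+ta)=\sigma_T(x)-t$, the law of $\sigma_T(X_n)$ has on $\R$
the density
\begin{equation}\label{dens}
 p_T(t)=\int_{a^\perp}f\bigl(w+(\sigma_T(w)-t)a\bigr)\,dw\le C,
\end{equation}
where the integrand is 0 if $\sigma_T(w)=\infty$. We have
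$n\in S^*\setminus S$ exactly when $S\subseteq[n-1]$ and
$\sigma_S(X_n)<\tau^-(S)$, and in this case $\tau(S)=\sigma_S(X_n)$. By
symmetry among the items, for every interval $J\subseteq(0,s_0]$,
\begin{multline}\label{ident}
 \E\sum_S\gf(X(S)/n)\,|S^*\setminus S|\,\ind{\tau(S)\in J}\\
 =n\int_J\E\sum_{T\subseteq[n-1]}\gf(X(T)/n)\,\ind{\tau^-(T)>t}\,p_T(t)\,dt .
\end{multline}

\step2
In case (ii) we need the value of $p_T$. Suppose that $\cE_{n-1}$ holds and
that $T$ contributes to the right-hand side of \eqref{ident}. Let $T$ belong to
$I$, and write $\theta=\theta_I$. Since $\theta$ is close to $U_\gf$, the
number $\theta\cdot a$ is bounded away from 0, uniformly in $a$.

Only bounded $w$ contribute to \eqref{dens}. For these,
Lemma~\ref{Lflat}(ii) gives $\theta\cdot(w+\sigma_T(w)a)=O(g)$. Hence, for
$0\le t\le s_0$, the argument of $f$ in \eqref{dens} is within $O(s_0)$ of the
point $x$ where the line $w+\R a$ meets $\theta^\perp$. Since
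$dw=(\theta\cdot a)\,dx$, it follows from \eqref{cont} that
\[
 p_T(t)=\rho(\theta)\,\theta\cdot a+o(1),
\]
uniformly. Thus $p_T(t)$ lies between the two numbers
$(1\pm2\zeta)\rho(\theta^0)\,\theta^0\cdot a$.

\step3
For each fixed $\theta$, we have $\PP(|\theta\cdot X_n|<2s_0)\le Cs_0$. So
Lemmas \ref{Ladd} and \ref{Lcut}, \eqref{offE} and the Lipschitz property of
$\gf$ give
\[
 \E\sum_{T\subseteq[n-1]}\gf(X(T)/n)\ind{\tau^-(T)>t}=q(ta)+O(s_0n^{2k}),
 \qquad 0\le t\le s_0 .
\]
This error contributes $O(s_0^2n^{2k+1})$ to \eqref{ident}, which is
negligible. So is the contribution of $\cE_{n-1}^c$, by \eqref{offE} and
\eqref{dens}. By Lemma~\ref{Lrival}, the left-hand side of \eqref{ident} lies
between the numbers $(1\pm\zeta)\mu\,\nu(J)$, up to a negligible error. We
conclude that, uniformly in $J$ and $a$,
\begin{equation}\label{diff}
 b_-\int_Jq(ta)\,dt-O(n^{2k-\gamma})\le\nu(J)
 \le b_+\int_Jq(ta)\,dt+O(n^{2k-\gamma}).
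\end{equation}
In case (ii) we may take $b_\pm=(1\pm4\zeta)\beta^0\,\theta^0\cdot a$. In case
(i) we use $\zeta=1/2$ and $p_T\le C$, and obtain $b_-=0$ and $b_+=Cn/L$.

\step4
For any $b\ge0$, integration by parts shows that
\[
 q(sa)=e^{-bs}q(0)+\int_{(0,s]}e^{-b(s-t)}\bigl(b\,q(ta)\,dt-\nu(dt)\bigr).
\]
The function $t\mapsto e^{-b(s-t)}$ is monotone with values in $[0,1]$, so it
is an average of indicator functions of intervals. The lemma follows by taking
$b=b_\pm$ and using \eqref{diff}.
\end{proof}

Lemma~\ref{Lode} determines $q$ up to the factor $q(0)$. That factor is fixed
by the total area of the faces.

\begin{lemma}\label{Larea}
Let $\Gamma_n:=\{v\in\Gamma:|v|\le s_0\}$. If every $\theta\in U_\gf$ satisfies
$\theta>0$, then
\[
 n^{-k}\int_{\Gamma_n}q(v)\,dv
 \to\frac1{k!}\E\bigl[\Delta\,(\Theta\cdot\one)\,\gf(m(\Theta))\bigr].
\]
\end{lemma}

\begin{proof}
By \eqref{offE}, we may work on $\cE_n$. Let $S$ be Pareto optimal with
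$\gf(X(S)/n)>0$. If $v\in\Gamma$ and $|v|=s_0$, then Lemma~\ref{Lflat}(ii)
gives $X(S)-v+g\one\in\cD$, so $S$ is not $v$-optimal by Lemma~\ref{Ltile}. By
monotonicity in $v$, it follows that $\Phi_S\subseteq X(S)-\Gamma_n$. Hence it
suffices to find the mean, on $\cE_n$, of
\[
 Y:=\sqrt d\sum_S\gf(X(S)/n)\,|\Pi\Phi_S| .
\]

If $S$ contributes to $Y$ and belongs to $I$, then $\Pi\Phi_S$ lies within
$2s_0$ of $\Pi F_I$. These sets are disjoint, so \eqref{loc} yields
\begin{equation}\label{areaup}
 Y\le\sqrt d\sum_I\gf(m(\theta_I))\,|\Pi F_I|+o(n^k).
\end{equation}

Conversely, let $\gf(m(\theta_I))>0$, so that the coordinates of $\theta_I$ are
positive and bounded away from 0. For almost every $z\in F_I$ there is a unique
$S$ with $\Pi z\in\Pi\Phi_S$. Since $z-h\one\in\cD$, we have $X(S)\ge z-h\one$.
Together with $\theta_I\cdot X(S)\le\theta_I\cdot z$, this implies
$|X(S)-z|=O(h)$, and thus $\gf(X(S)/n)=\gf(m(\theta_I))+o(1)$. Integrating over
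the sets $\Pi F_I$, we obtain the reverse of \eqref{areaup}.

Finally, $\sqrt d\,|\Pi F_I|=(\theta_I\cdot\one)|F_I|$, the pair
$(|F_I|,\theta_I)$ is distributed as $(\Delta,\Theta)$, and there are
$\binom nk$ sets $I$.
\end{proof}

\begin{theorem}\label{Tmean}
For every fixed $v\in\Gamma$, $(L/n^2)^k\E Q_n(Lv/n)\to\alpha(v)$.
\end{theorem}

\begin{proof}
If $\theta\neq\theta'$, then $\theta\cdot(m(\theta)-m(\theta'))$ is the integral
of $|\theta\cdot x|f(x)$ over the set where $\theta\cdot x$ and $\theta'\cdot x$
have different signs, and this is positive. So $m$ is a homeomorphism of the
unit sphere onto its image. Consequently, for any finite open cover $(U_i)$ of
the sphere, there is a Lipschitz partition of unity $(\gf_i)$ on $\R^d$ with
$U_{\gf_i}\subseteq U_i$.

Fix small $\eta,\zeta>0$. Let $U_0:=\{\theta:\min_j\theta_j<\eta\}$. Cover the
rest of the sphere by finitely many open sets $U_i\subset\{\theta>0\}$,
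$i\ge1$, on each of which $\rho$ and all coordinates vary by at most a factor
$1+\zeta/3$. Let $q_i$ be the function $q$ for $\gf_i$. Then
$\E Q_n(\cdot)=\sum_iq_i(\cdot)$.

First let $i=0$. By Lemma~\ref{Lode}(i), $q_0(0)\le Cq_0(L\be/n)$ up to a
negligible error. On $\cE_n$, the sets counted here belong to facets with
$|\min_j\theta_{I,j}|\le2\eta$, by \eqref{loc} and Lemma~\ref{Lflat}(i). Hence
\eqref{pack} and \eqref{anti} show that
\begin{equation}\label{edge}
 (L/n^2)^k\,q_0(Lv/n)\le (L/n^2)^k\,q_0(0)\le C\eta^{1/k}+o(1).
\end{equation}

Next let $i\ge1$, and choose $\theta^0\in U_i$. For $\theta>0$ and $\beta>0$,
summing over the $d$ sides of $\Gamma$ gives
\[
 \int_\Gamma e^{-\beta\theta\cdot u}\,du
 =\frac{\theta\cdot\one}{\beta^k\,\theta_1\cdots\theta_d}.
\]
When $\beta s_0\to\infty$, the integral over $\Gamma_n$ is asymptotically the
same. We integrate \eqref{ode} over $\Gamma_n$. The errors contribute
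$O(s_0^kn^{2k-\gamma})=o(n^k)$, so Lemma~\ref{Larea} yields
\[
 \Bigl(\frac L{n^2}\Bigr)^kq_i(0)=(1+O(\zeta))\,
 \frac{\lambda(\theta^0)^k\,\theta^0_1\cdots\theta^0_d}{k!\;\theta^0\cdot\one}\,
 \E\bigl[\Delta\,(\Theta\cdot\one)\,\gf_i(m(\Theta))\bigr]+o(1).
\]
By \eqref{ode} again, replacing $q_i(0)$ by $q_i(Lv/n)$ multiplies the main
term by $(1+O(\zeta))e^{-\lambda(\theta^0)\theta^0\cdot v}$. At the cost of one
more factor $1+O(\zeta)$, we may replace $\theta^0$ by $\Theta$ inside the
expectation. The constants in these $O(\zeta)$ depend only on $f$ and $v$.

Now sum over $i$ and use \eqref{edge}. The part of \eqref{alpha} where
$\Theta\in U_0$ is at most $C\eta$. The result follows by letting first
$n\to\infty$ and then $\zeta,\eta\to0$.
\end{proof}

\section{Variance}\label{Svar}

We bound the variance after removing the optima with very small margins. Let
$\delta_n:=1/(nL^{d})$.

\begin{lemma}\label{Lvar}
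If $v\ge\delta_n\one$ and $|v|\le s_0$, then
$\Var Q_n(v)\le n^{4k-1/k+o(1)}$.
\end{lemma}

\begin{proof}
Since $Q_n(v)$ is a symmetric function of the items, the Efron--Stein
inequality \cite{ES} gives
\[
 \Var Q_n(v)\le n\E\bigl(Q_n(v)-Q_{n-1}(v)\bigr)^2 .
\]
Both counts are at most $C(n/\delta_n)^k$ by \eqref{pack}, so $\cE_{n-1}^c$
contributes $o(1)$. On $\cE_{n-1}$, Lemma~\ref{Ladd} and \eqref{pack} show that
\[
 |Q_n(v)-Q_{n-1}(v)|\le C\delta_n^{-k}N,
\]
where $N$ is the number of $k$-subsets $I\subseteq[n-1]$ with
$|\theta_I\cdot X_n|<2s_0$.

Let $p(x):=\PP(|\Theta\cdot x|<2s_0)$. Then $\E p(X_n)\le Cs_0$. By
\eqref{anti}, $p(x)\le C(s_0/|x|)^{1/k}$, and hence
\[
 \E p(X_n)^2\le Cs_0^{1/k}\E\bigl[|X_n|^{-1/k};\,|\Theta\cdot X_n|<2s_0\bigr]
 \le Cs_0^{1+1/k}L .
\]
(The factor $L$ is needed only for $k=1$.) Given $X_n$, the events counted by
$N$ are independent for disjoint sets $I$, and only $O(n^{2k-1})$ pairs of sets
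intersect. Thus
\[
 \E N^2\le Cn^{2k}s_0^{1+1/k}L+Cn^{2k-1}s_0=n^{2k-1-1/k+o(1)},
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Tmain} and \ref{Tlocal}]
Let $v_n:=Lv/n+\delta_n\one$. By \eqref{cut},
\[
 \E|Q_n(Lv/n)-Q_n(v_n)|\le Cn^{2k}/L^{k+1}.
\]
Together with Theorem~\ref{Tmean} and Lemma~\ref{Lvar}, this proves
Theorem~\ref{Tlocal}(i). Theorem~\ref{Tmain} is the case $v=0$.

For Theorem~\ref{Tlocal}(ii), the optima with $\tau(S)\le s_0$ are covered by
Lemma~\ref{Lrival}. For any fixed $t$, the number of the others is
$Q_n(s_0a)\le Q_n(Lta/n)$ when $n$ is large. Since $\alpha(ta)\to0$ as
$t\to\infty$, its mean is $o(\E Q_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tknap}]
The knapsack density does not satisfy (A), so we start with $X_j$ uniform on
$[-1,1]^2$. Here $\Theta>0$ exactly when the coordinates of $X_1$ have opposite
signs, which has probability $1/2$. If their absolute values are $w$ and $p$,
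then in this case
\[
 \Delta=\sqrt{w^2+p^2},\qquad \Theta=\frac{(p,w)}{\Delta},\qquad
 \rho(\Theta)=\frac{\Delta}{2\max(w,p)} .
\]
So $\Delta\rho(\Theta)\Theta_1\Theta_2=\frac12\min(w,p)$, which has mean $1/6$.
Therefore
\[
 \alpha(0)=\frac{\pi^2}{3}\cdot\frac12\cdot\frac16=\frac{\pi^2}{36}.
\]
Take $2n$ items and $\delta:=\delta_{2n}$. By the results above,
\begin{equation}\label{twon}
 \E Q_{2n}(\delta\one)\sim\frac{\pi^2}{9}\,\frac{n^2}{L},\qquad
 \Var Q_{2n}(\delta\one)\le n^{3+o(1)} .
\end{equation}

Call an item \emph{free} if its coordinates have opposite signs, and
\emph{forced} otherwise. Let $H$ be the event that exactly $n$ items are free.
Since $\PP(H)\ge cn^{-1/2}$, we have
\begin{equation}\label{condH}
 \E\bigl(|Q_{2n}(\delta\one)-\E Q_{2n}(\delta\one)|\bigm| H\bigr)
 \le n^{7/4+o(1)} .
\end{equation}
Replacing some $X_j$ by $-X_j$ only translates the family of subset sums. So we
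may assume that the forced items lie in $[0,1]^2$ and the free ones in
$[-1,0]\times[0,1]$. Given $H$, the free items then form a uniform knapsack
instance of size $n$. Let $P_n'$ be its number of $\delta\one$-optimal sets.

Suppose that no forced item lies in $[0,\delta]^2$. Then a set is
$\delta\one$-optimal if and only if it contains all forced items and its free
part is $\delta\one$-optimal. Indeed, any competitor can be improved by adding
the missing forced items, and a set obtained by only removing forced items
loses more than $\delta$ in some coordinate. So $P_n'=Q_{2n}(\delta\one)$,
except with conditional probability $O(n\delta^2)$. Both numbers are
$O(n/\delta)$ by \eqref{pack}. Thus \eqref{twon} and \eqref{condH} show that
$LP_n'/n^2\to\pi^2/9$ in $L^1$. Finally, Lemma~\ref{Lcut} does apply to the
knapsack density, and gives $\E(P_n-P_n')\le C\delta n^3=O(n^2/L^2)$.
\end{proof}

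\section{Proof of Lemma \ref{Lrival}}\label{Srival}

Fix $I$, condition on $(X_j)_{j\in I}$, and use the notation of \eqref{flip}.
All estimates are uniform in $\theta=\theta_I$. Let $\beta:=\beta(\theta)$ and
\[
 y_j:=\beta|r_j|,\qquad y(D):=\sum_{j\in D}y_j=\beta\,\ell_I(X(G_I\sd D)).
\]
Let $\psi\ge0$ be a fixed bounded integrable function on $[0,\infty)$. By (R1)
and \eqref{mubeta}, the sum $\sum_{j\notin I}\psi(y_j)$ has mean
$2\mu\int_0^\infty\psi+o(L)$ and variance $O(L)$. Bernstein's inequality
therefore gives, for each $\eps>0$ and some $\gamma>0$,
\begin{equation}\label{bern}
 \PP\Bigl(\Bigl|\sum_{j\notin I}\psi(y_j)-2\mu\int_0^\infty\psi\Bigr|>\eps L\Bigr)
 =O(n^{-\gamma}).
\end{equation}
We need in particular the functions
\[
 \psi_1(y):=\log(1+e^{-y}),\qquad \psi_2(y):=\frac{y}{1+e^{y}},\qquad
 \psi_3(y):=\frac{e^{-y}}{(1+e^{-y})^2}.
\]
Their integrals are $\pi^2/12$, $\pi^2/12$ and $1/2$. Hence
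\begin{equation}\label{ints}
 2\mu\int_0^\infty\psi_1=2\mu\int_0^\infty\psi_2=\frac{kL}2,\qquad
 2\mu\int_0^\infty\psi_3=\mu .
\end{equation}

We first sharpen Lemma~\ref{LE}(i). Recall that $C$ does not depend on $\eps$.

\begin{lemma}\label{Lsharp}
For every sufficiently small $\eps>0$ there is $\gamma>0$ such that the
following holds with probability $1-O(n^{-\gamma})$. Each point of
$B(\eps L)\subset\theta^\perp$ is within $2/n$ of some $\xi(D)$ with
$y(D)\le(k/2+C\sqrt\eps)L$.
\end{lemma}

\begin{proof}
Let $y_*:=\eps^{-1/2}$, and condition on all $y_j$.

\step1
Form an auxiliary random set $D$ by including each $j\notin I$ with
$y_j\le y_*$ independently, with probability $1/(1+e^{y_j})$. A given set $D$
of such indices has probability $e^{-y(D)-\Lambda}$, where
\[
 \Lambda:=\sum_{j\notin I}\psi_1(y_j)\ind{y_j\le y_*}.
\]
Truncation at $y_*$ changes the integrals of $\psi_1$ and $\psi_2$ by $o(\eps)$
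as $\eps\to0$. So by \eqref{bern} and \eqref{ints}, after excluding an event of
probability $O(n^{-\gamma})$, the $y_j$ have the following properties.
\begin{itemize}
\item Both $\Lambda$ and the mean of $y(D)$ are within $\eps L$ of $kL/2$.
\item The variance of $y(D)$ and the mean of $|D|$ are at most $CL$.
\item At least $\mu$ indices have $y_*<y_j\le y_*+1$.
\end{itemize}
By the inequalities of Chebyshev and Markov, with probability at least $1/2$
the auxiliary set satisfies
\begin{equation}\label{typ}
 |y(D)-kL/2|\le2\eps L,\qquad |D|\le CL .
\end{equation}
Each set satisfying \eqref{typ} has probability at most $n^{-k+3\eps}$. We may
therefore choose a family $\mathcal F$ of $\lceil n^{k-4\eps}\rceil$ such sets,
depending only on the $y_j$.

\step2
Now reveal the $\xi_j$ with $y_j\le y_*$. Fix $D\in\mathcal F$. By (R3), the
mean of $\xi(D)$ is $o(L)$, so Hoeffding's inequality gives
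$\PP(|\xi(D)|>\eps L)=O(n^{-\gamma})$. By (R2), the probability that
$|\xi(D)-\xi(D')|\le2/n$ for some other $D'\in\mathcal F$ is
$O(n^{-4\eps})$. By Markov's inequality, with probability $1-O(n^{-\gamma})$ at
least half of the sets in $\mathcal F$ avoid both events. The balls of radius
$1/n$ about their sums $\xi(D)$ are disjoint. With $R:=5\eps L$, the union $A$
of these balls satisfies $A\subseteq B(R)$ and
$|A|\ge cn^{-4\eps}\ge e^{-R}$.

\step3
Let $M:=\lceil C_0R\rceil$. If $\eps$ is small, then $3M\le\mu$, so we can
choose $3M$ indices with $y_*<y_j\le y_*+1$. Their vectors $\xi_j$ are
conditionally independent of $A$. Apply Lemma~\ref{Lcover} to them, with $W$ a
$1/n$-net of $B(\eps L)$ of polynomial size. The failure probability is
$O(n^{-\gamma})$, and the new indices add at most
$3M(y_*+1)\le C\sqrt\eps\,L$ to $y(D)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lrival}]
By \eqref{offE}, the event $\cE_n^c$ contributes $O(1)$. On $\cE_n$, every
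atypical $S$ has $|S\sd S^*|\le L^9$, by Lemma~\ref{Lflat}(iii). So it is
enough to show that the expected number of atypical sets on $\cE_n$ is
negligible.

Let $\eps>0$ be small, depending on $\zeta$. Call $I$ \emph{good} if the
following hold.
\begin{itemize}
\item[(a)] Each coordinate of $\theta_I$ has absolute value at least
$n^{-\eps}$.
\item[(b)] The conclusion of Lemma~\ref{Lsharp} holds.
\item[(c)] The deviation in \eqref{bern} is at most $\eps L$ for $\psi_1$ and
$\psi_3$.
\item[(d)] Distinct subsets of $I$ have sums more than $n^{-1+2\eps}$ apart.
\end{itemize}
Each condition fails with probability $O(n^{-\gamma})$; for (a) we use
\eqref{anti}. By Lemma~\ref{Lbad}, we need only count the atypical sets $S$
that belong to a good $I$. For such an $I$, (a) and Lemma~\ref{Lflat}(i) give
$\theta\ge n^{-\eps}\one$.

\step1
We show that $S$ and $S^*$ have small losses and nearly equal sums. Let
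$z:=X(S)-\tau(S)a$. No subset sum is $>z$. For $S$ itself this holds because
$a$ has a zero coordinate, and for the other sets it follows from the
definition of $\tau(S)$.

Let $z':=z+3\one/n$, and write $z'=V_I+w-\ell_I(z')\theta$ with
$w\in\theta^\perp$. Then $|w|\le C$. Choose $D'$ for the point $w$ as in
Lemma~\ref{Lsharp}. By \eqref{flip},
\[
 X(G_I\sd D')-z=\frac3n\one+\bigl(\xi(D')-w\bigr)
 +\bigl(\ell_I(z')-y(D')/\beta\bigr)\theta .
\]
This vector is not $>0$, so the coefficient of $\theta$ is negative. Since
$\beta/n\to0$, it follows that $\beta\ell_I(z)\le(k/2+C\sqrt\eps)L$.

Both $X(S)$ and $X(S^*)$ lie in the simplex $\{x\ge z:\ell_I(x)\ge0\}$. On this
simplex the loss is at most $\ell_I(z)$, and its diameter is at most
$Cn^{\eps}L^2/n$. Thus $D:=S\sd G_I$ and $D^*:=S^*\sd G_I$ satisfy
\begin{gather}
 y(D),\ y(D^*)\le(k/2+C\sqrt\eps)L,\label{low}\\
 |\xi(D)-\xi(D^*)|\le n^{-1+2\eps}.\label{near}
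\end{gather}
By (d), also $D\sd D^*\not\subseteq I$.

\step2
Condition on all the signed values $r_j$, and suppose that (c) holds. These
values determine $G_I$ and all $y_j$. Let now $(S,S^*)$ range over all pairs of
subsets of $[n]$, with $D$ and $D^*$ defined as above. An item $j$ lies in
$S^*\setminus S$ in exactly one of the two cases in which it lies in
$D\sd D^*$. Therefore, for $|t|\le1/2$, by (c) and \eqref{ints},
\begin{align*}
 \sum_{S,S^*}e^{-y(D)-y(D^*)+t|S^*\setminus S|}
 &=\prod_{j=1}^n(1+e^{-y_j})^2\bigl(1+(e^t-1)\psi_3(y_j)\bigr)\\
 &\le\exp\bigl(kL+(t+t^2)\mu+C\eps L\bigr).
\end{align*}
Take $t=\pm\zeta/2$. We find that the number of pairs that satisfy \eqref{low}
and $\bigl||S^*\setminus S|-\mu\bigr|>\zeta\mu$ is at most
\[
 2\exp\bigl(2kL-\zeta^2\mu/4+C\sqrt\eps\,L\bigr)
 \le n^{2k-c\zeta^2+C\sqrt\eps}.
\]
By symmetry, the same bound holds with $|S\setminus S^*|$ in place of
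$|S^*\setminus S|$.

\step3
Consider one of these pairs, and let $j\in(D\sd D^*)\setminus I$. By
\eqref{low}, $|r_j|\le CL^2/n$, so $\xi_j$ has a bounded conditional density by
(R2). Hence \eqref{near} has conditional probability at most
$Cn^{-k+2k\eps}$. Summing over the pairs and over the $\binom nk$ choices of
$I$, we see that the expected number of the remaining atypical sets is
\[
 O\bigl(n^{2k-c\zeta^2+C\sqrt\eps}\bigr).
\]
This bound does not depend on $a$, and it is negligible if $\eps$ is small
enough.
\end{proof}

\begin{remark}
It is essential to condition on the losses before counting. The sum
$\sum_De^{-y(D)}$ is typically $\exp\bigl((\pi^2/6+o(1))\mu\bigr)$, by
\eqref{bern}, whereas its mean is $\exp\bigl((2+o(1))\mu\bigr)$. The mean is
thus dominated by rare facets with unusually many items of small loss.
Lemma~\ref{Lbad} shows that these facets have no effect on the asymptotic
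number of Pareto optima.
\end{remark}

\end{document}
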